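\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\bar\partial}
\newcommand{\bu}{\bar u}
\newcommand{\tv}{\tilde v}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\real}{{\rm Re}\,}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Convergence of the freezing method for travelling and rotating waves in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

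\begin{document}
\maketitle

\begin{abstract}
We consider a parabolic system in $\bR^d$ with a spectrally stable front, pulse or localized rotating wave. The freezing method with the orthogonality phase condition replaces the system by a nonlocal equation whose equilibria give the profile and the velocities of the wave, and it uses no prior information about either. We prove that the method converges after truncation to a bounded domain and discretization in space and time. This holds in every dimension and for all smooth localized data in the basin of attraction of the wave. With finite elements of degree $k$, the discrete solution stays within $O(h^k+\tau+e^{-\kappa R})$ of the exact one for all times. It tends to a discrete equilibrium at an exponential rate independent of the mesh size $h$, the time step $\tau$ and the size $R$ of the domain. The truncation uses Dirichlet conditions and an absorbing layer. An explicit example shows that Dirichlet conditions alone can destabilize a stable front.
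\end{abstract}

\noindent{\bf Key words.} travelling waves, rotating waves, reaction--diffusion systems, freezing method, nonlocal equation, asymptotic stability, finite elements.

\smallskip
\noindent{\bf AMS subject classifications.} 35K57, 35C07, 35B35, 65M60, 65P40

\section{Introduction}

This paper is concerned with the computation of travelling and rotating waves of the parabolic system
\begin{equation}\label{pde}
u_t=A\Delta u+f(u),\quad x\in\bR^d,\ t>0,\qquad u(x,0)=u_0(x)\in\bR^m .
\end{equation}
The system is equivariant under a group $G$ of rigid motions, possibly combined with rotations of the values of $u$. We regard the Lie algebra $\fg$ of $G$ as a space of first order operators. A wave is a solution $u(t)=e^{-t\mu_*}\Phi$ with $\mu_*\in\fg$, so that
\begin{equation}\label{wave}
A\Delta\Phi+\mu_*\Phi+f(\Phi)=0 .
\end{equation}
For a travelling wave on the line $\mu_*$ is a multiple of $\partial_x$. For a rotating wave in the plane it is a multiple of $x_1\partial_2-x_2\partial_1$. As a rule neither $\Phi$ nor $\mu_*$ is known, and so one cannot compute in the frame in which the wave is at rest.

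The freezing method of Beyn and Th\"ummler \cite{BT04} and of Rowley, Kevrekidis, Marsden and Lust \cite{RKML} makes the frame an unknown. One writes $v(t)=g(t)u(t)$ and determines $\mu=g'g^{-1}\in\fg$ by a phase condition. The fixed phase condition keeps $v$ as close as possible to a template, which has to resemble the wave. The orthogonality condition minimizes $\|v_t\|_{L^2}$ and needs no template. It leads to
\begin{equation}\label{frozen}
v_t=A\Delta v+\mu v+f(v),\qquad \ip{v_t}{Sv}=0\quad\forall S\in\fg,\qquad v(0)=u_0,
\end{equation}
where $\ip\cdot\cdot$ is the scalar product of $L^2$. Eliminating $\mu$ gives a nonlocal equation for $v$. In practice one truncates the domain, discretizes, and integrates until $(v,\mu)$ settles. The basic question is whether it does settle, and whether the limit is close to a wave.

For the fixed phase condition in one dimension, Th\"ummler \cite{Th1,Th2} proved that finite difference approximations with suitable boundary conditions have a locally stable equilibrium near the wave. Rottmann-Matthes \cite{RM} proved stability of the frozen system on the line for hyperbolic equations. The orthogonality condition was studied in a special case in \cite{BT07}, and by Arrieta, L\'opez-Fern\'andez and Zuazua \cite{ALZ} for the scalar bistable equation. The latter work is our starting point. It proves convergence of \eqref{frozen} on the line. It also shows that a truncated version has a unique equilibrium with values in $[0,1]$, which is locally stable on long intervals, with a leading eigenvalue that tends to zero as the interval grows. Its authors ask about the admissible initial data, the size of the truncation error and the effect of discretization.

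Less is known in higher dimensions. In the whole space, Sandstede, Scheel and Wulff \cite{SSW} constructed center manifolds near relative equilibria, and Beyn and Lorenz \cite{BL} proved nonlinear stability of localized rotating waves in the plane. Beyn and Otten \cite{BO1,BO2} obtained decay estimates and Fredholm properties in $\bR^d$, as first steps toward a theory of truncation. Their survey \cite{BO3} records the expectation that the frozen system inherits the stability of the wave, and that this property survives truncation and discretization in space and time. It also calls the stability properties of the orthogonality condition ``questionable''. We know of no convergence theorem for the truncated method when $d\ge2$, nor for the discretized orthogonality condition in any dimension.

In this work we prove that expectation for the orthogonality condition and for spectrally stable localized waves of \eqref{pde}, with $d$ and $m$ arbitrary. Let $u_0$ be any smooth localized datum whose solution approaches the group orbit of such a wave; it need not be close to the wave. Then the solution $(v,\mu)$ of \eqref{frozen} converges to a wave $(\Phi,\mu_*)$ of that orbit. Take a domain of size $R$, finite elements of degree $k$ on a shape regular mesh of size $h$, and a linearly implicit Euler scheme with step $\tau$. If $R$ is large and $R^4(h^k+\tau)$ is small, the discrete solution $(v^n,\mu^n)$ exists for all $n$ and has a limit $(\Phi_V,\mu_V)$. Moreover,
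\begin{gather*}
\|v^n-\Phi_V\|_{H^1}+|\mu^n-\mu_V|\le Ce^{-\gamma n\tau},\\
\sup_n\|v^n-v(n\tau)\|_{L^2}+\|\Phi_V-\Phi\|_{H^1}+|\mu_V-\mu_*|\le C(h^k+\tau+e^{-\kappa R}),
\end{gather*}
with $C,\gamma,\kappa>0$ independent of $R$, $h$ and $\tau$. This is Theorem~\ref{main}. Neither the domain nor the mesh needs any symmetry. An accuracy $\eps$ is reached with a domain size and an integration time of order $\log(1/\eps)$. Waves without a spectral gap, such as spirals, are not covered.

Two features of the truncation matter. First, we impose the orthogonality condition after truncating. For a scalar equation on $(a,b)$ this gives the speed
\[
-\frac{\ip{f(v)}{v_x}+\frac12\big(v_x(b)^2-v_x(a)^2\big)}{\|v_x\|^2_{L^2(a,b)}} .
\]
The equation of \cite{ALZ} does not contain the boundary term. Keeping it gives up the uniqueness of the equilibrium, and in exchange the rate of convergence does not deteriorate with $b-a$. Second, we add an absorbing layer, a device familiar from wave propagation \cite{IO}. It can be omitted if $f'$ is negative definite at the rest states. In general it cannot be omitted, as Proposition~\ref{counter} shows.

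The proof has to overcome two difficulties. The generators of rotations have unbounded coefficients, so they are not lower order perturbations of the Laplacian uniformly in $R$. We therefore do not use spectral convergence. We construct a quadratic Lyapunov functional given by the identity plus a smoothing operator, and we show that such a functional survives localization and Galerkin projection. The second difficulty is that the phase condition constrains $v_t$ and not $v$, so errors in the position of the wave are never corrected. We first prove that the discrete time derivative decays exponentially, and deduce that these errors are summable. The general idea that stability yields error bounds uniform in time is due to Heywood and Rannacher \cite{HR}; see also \cite{La}.

Section~\ref{s2} contains the hypotheses, the Lyapunov functional and the stability of the wave for \eqref{pde}. Section~\ref{s3} treats \eqref{frozen} in the whole space. In Section~\ref{s4} we describe the scheme and prove the linear estimates in a bounded domain. The main theorem is proved in Section~\ref{s5}, together with its version in continuous time. Section~\ref{s6} gives examples and open problems, and a technical lemma is left to the Appendix.

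\section{Estimates for the original problem \eqref{pde}}\label{s2}

\subsection{Hypotheses and notation}

We assume that $Ay\cdot y\ge a_0|y|^2$ with $a_0>0$, and that $f$ is smooth, with each derivative of positive order bounded. If the solution of interest is bounded, the last condition is met by cutting $f$ off outside a large ball. The scheme below is then run with the modified $f$.

We fix a function $\bu$ that describes the behavior at infinity. If $d\ge2$, it is a constant zero $u_\infty$ of $f$. If $d=1$, it is smooth and equals a zero $u_\pm$ of $f$ for $\pm x\ge1$. We call these zeros the rest states and denote them by $u_\iota$.

Let $G$ be a closed connected subgroup of $SE(d)\times SO(m)$. An element $g=(E,\Gamma)$ acts by $(gu)(x)=\Gamma u(E^{-1}x)$. We assume that each $\Gamma$ commutes with $A$ and $f$ and fixes the rest states. The elements of $\fg$ have the form
\[
Sw=(Xx+x_0)\cdot\nabla w+Yw,\qquad X^T=-X,\quad Y^T=-Y,
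\]
and $|S|$ denotes a norm on $\fg$. We write $\|\cdot\|$ and $\|\cdot\|_l$ for the norms of $L^2(\bR^d)$ and $H^l(\bR^d)$, and we set
\[
\rho(x)=(1+|x|^2)^{1/2},\qquad \|w\|_*=\|\rho w\|_1,\qquad a(w,\phi)=\sum_i\ip{A\partial_iw}{\partial_i\phi}.
\]
The letters $c$ and $C$ denote positive constants. We will often use that $S$ is skew symmetric, that $\|Sw\|\le C|S|\|w\|_*$, and that $[S,\zeta]=x_0\cdot\nabla\zeta$ for a radial scalar function $\zeta$. If $Z$ is a matrix function with $|Z|\le2\sup|f'|$, H\"older's inequality and the embedding $H^1\subset L^{2+4/d}$ give
\begin{equation}\label{holder}
\|Zw\|\le C\|Z\|_{L^{d+2}}\|w\|_1\le C\|Z\|^{2/(d+2)}\|w\|_1 .
\end{equation}

Let $\cE$ be the space of $w\in\bigcap_lH^l$ such that $e^{\kappa\rho}w\in L^2$ for some $\kappa>0$. By \eqref{interp} below, its elements are Schwartz functions. We write $w\in\cD$ for a family $w(t)$, $t\ge0$, if for every $l$ there are $C,\kappa>0$ with $\|e^{\kappa\rho}w(t)\|_l\le Ce^{-\kappa t}$.

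A \emph{localized wave} is a solution $(\Phi,\mu_*)\in(\bu+\cE)\times\fg$ of \eqref{wave}. Its linearization is
\[
L=A\Delta+\mu_*+f'(\Phi).
\]
The semigroup $e^{tA\Delta}e^{t\mu_*}$ and its adjoint preserve the Schwartz class, and $f'(\Phi)$ is bounded. Hence $L$ generates a strongly continuous semigroup on $L^2$, and the Schwartz class is a core for $L$ and for $L^*$. Applying $S\in\fg$ to \eqref{wave} gives $LS\Phi=[\mu_*,S]\Phi$, so $\cN=\{S\Phi:S\in\fg\}$ is invariant under $L$. Let $P$ be the orthogonal projection onto $\cN$.

\begin{definition}
A localized wave is \emph{spectrally stable} if the following conditions hold.
\begin{itemize}
\item[(S1)] $S\Phi\ne0$ for all $S\in\fg\setminus\{0\}$.
\item[(S2)] For each rest state and each $r\ge0$, the eigenvalues of $f'(u_\iota)-rA$ have negative real part.
\item[(S3)] If $\real z\ge0$, $w\in D(L)$ and $(L-z)w\in\cN$, then $w\in\cN$. Here all spaces are complexified.
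\end{itemize}
\end{definition}

Condition (S1) is needed for the phase condition to determine $\mu$ at the wave. Condition (S2) is the linear stability of the rest states. Condition (S3) says that the only eigenvalues in $\real z\ge0$, counted with algebraic multiplicity, are those forced by the symmetry. If $(\Phi,\mu_*)$ is spectrally stable, so is $(g\Phi,g\mu_*g^{-1})$ for every $g\in G$.

\subsection{A Lyapunov functional}

We call an integral operator $K$ \emph{smoothing} if its kernel is smooth and every derivative of the kernel is $O(\rho(x-y)^{-l})$ for all $l$. Such an operator preserves the Schwartz class. By Schur's test it is bounded from $H^{-l}$ to $H^l$ for every $l$, and
\begin{equation}\label{smoothing}
\|Kw\|_*\le C\|\rho w\|,\qquad \|[K,\zeta]w\|\le C\|\nabla\zeta\|_{L^\infty}\|w\|
\end{equation}
for scalar Lipschitz functions $\zeta$.

\begin{proposition}\label{lyap}
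For a spectrally stable wave there is a symmetric smoothing operator $K$ with the following properties: $K\cN=\{0\}$, the commutator $[K,S]$ is bounded on $L^2$ for each $S\in\fg$, $Q:=1+K\ge c$, and
\begin{equation}\label{lyapineq}
\ip{Lw}{Qw}\le-c\|w\|_1^2+C_0\|Pw\|^2
\end{equation}
for all Schwartz functions $w$.
\end{proposition}

\begin{proof}
\emph{Step 1: the rest states.} Let $B=f'(u_\iota)$. There are symmetric matrices $H_\iota(r)\ge c$, smooth in $r\ge0$ and equal to the identity for large $r$, such that
\[
(B-rA)y\cdot H_\iota(r)y\le-c(1+r)|y|^2 .
\]
Indeed, the identity satisfies this inequality for $r\ge r_0$. By (S2), the matrix $\int_0^\infty e^{t(B-rA)^T}e^{t(B-rA)}dt$ satisfies it on $[0,r_0+1]$. We join the two by a convex combination. The matrices $H_\iota(r)$ commute with every $\Gamma$. Therefore $H_\iota:=H_\iota(-\Delta)$ commutes with $\fg$, and $H_\iota-1$ is a convolution with a Schwartz kernel. With $L_\iota=A\Delta+\mu_*+B$, the skew symmetry of $\mu_*$ and Plancherel's theorem give
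\[
\ip{L_\iota w}{H_\iota w}\le-c\|w\|_1^2 .
\]

If $d\ge2$, put $\theta_\iota=1$. If $d=1$, take smooth $\theta_\pm$ with $\theta_+^2+\theta_-^2=1$ and $\theta_\pm=1$ for $\pm x\ge1$. Set $K_1=\sum_\iota\theta_\iota(H_\iota-1)\theta_\iota$. Then $1+K_1=\sum\theta_\iota H_\iota\theta_\iota\ge c$. The commutator $[K_1,S]$ is zero if $d\ge2$ and smoothing if $d=1$. Since $\sum\|\theta_\iota w\|_1^2\ge\|w\|_1^2$, we have
\[
\ip{Lw}{(1+K_1)w}\le-c\|w\|_1^2+\sum_\iota\ip{(\theta_\iota L-L_\iota\theta_\iota)w}{H_\iota\theta_\iota w}.
\]
The operator $\theta_\iota L-L_\iota\theta_\iota$ has order at most one. Its coefficients tend to zero at infinity, and the leading one has compact support. After an integration by parts, the last sum is at most $\frac c2\|w\|_1^2+C\|w\|^2_{L^2(U)}$ for a large ball $U$. We expand $w|_U$ in an orthonormal basis of $L^2(U)$ consisting of test functions. By Rellich's theorem the tail of this expansion is small compared with $\|w\|_1$. Hence there are finitely many Schwartz functions $\varphi_i$ with
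\begin{equation}\label{garding}
\ip{Lw}{(1+K_1)w}\le-c\|w\|_1^2+\sum_i\ip w{\varphi_i}^2 .
\end{equation}

\emph{Step 2: decay modulo $\cN$.} Let $Fw=(1+K_1)^{-1}\sum\ip w{\varphi_i}\varphi_i$. By \eqref{garding}, $e^{t(L-F)}$ decays exponentially. As $F$ has finite rank, Duhamel's formula shows that $e^{tL}-e^{t(L-F)}$ is compact. The quotient semigroup $(1-P)e^{tL}$ on $\cN^\perp$ is thus quasi-compact, which means that its distance to the compact operators tends to zero. Its generator is $(1-P)L$ on $D(L)\cap\cN^\perp$, and by (S3) it has no eigenvalue in $\real z\ge0$. A quasi-compact semigroup whose generator has this property decays exponentially \cite[Theorem V.3.7]{EN}. So does its adjoint, which is the restriction of $e^{tL^*}$ to $\cN^\perp$.

\emph{Step 3: a correction of finite rank.} Let $w\perp\cN$ be a Schwartz function. We have $|\ip{PLw}{(1+K_1)w}|\le C\|w\|\|PK_1w\|$. After enlarging the family $\{\varphi_i\}$, \eqref{garding} therefore gives
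\begin{equation}\label{garding2}
\ip{(1-P)Lw}{(1+K_1)w}\le-c_1\|w\|_1^2+\sum_i\ip w{\varphi_i}^2,
\end{equation}
and we may replace $\varphi_i$ by $(1-P)\varphi_i$. By Step 2, the continuous curves $\varphi_i(t)=e^{tL^*}\varphi_i\in\cN^\perp$ and $L^*\varphi_i(t)$ decay exponentially in $L^2$. Consequently
\[
2\int_0^\infty\ip w{L^*\varphi_i(t)}\ip w{\varphi_i(t)}\,dt=-\ip w{\varphi_i}^2 .
\]
We replace the integrals by finite Riemann sums, and we approximate the vectors in these sums by Schwartz functions in the graph norm of $L^*$. The projection $1-P$ is continuous in that norm. We obtain finitely many Schwartz functions $y_l$, independent of $w$, such that
\[
\sum_l\ip w{L^*(1-P)y_l}\ip w{y_l}\le-\sum_i\ip w{\varphi_i}^2+\frac{c_1}2\|w\|^2 .
\]
The left side is $\ip{(1-P)Lw}{K_2w}$, where $K_2w=\sum\ip w{y_l}y_l$ is a nonnegative operator.

Put $K=(1-P)(K_1+K_2)(1-P)$. It differs from $K_1$ by an operator with Schwartz kernel, so it is smoothing and $[K,S]$ is bounded. Also $Q=P+(1-P)(1+K_1+K_2)(1-P)\ge c$. Adding the last inequality to \eqref{garding2} gives \eqref{lyapineq} for $w\perp\cN$. For general $w$, the terms containing $Pw$ are bounded by $C\|Pw\|\|w\|$, and Young's inequality concludes the proof.
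\end{proof}

\subsection{Nonlinear stability}

Proposition~\ref{lyap} gives a short proof of nonlinear stability in the form that we need. For earlier results of this type see \cite{He,SSW,BL}.

\begin{theorem}\label{stab}
Let $(\Phi,\mu_*)$ be spectrally stable. There are $C,\omega>0$ such that, if $u_0\in\bu+\cE$ and $\|u_0-\Phi\|$ is small enough, then
\[
\|g(t)u(t)-\Phi\|+|g'(t)g(t)^{-1}-\mu_*|\le Ce^{-\omega t}\|u_0-\Phi\|
\]
for a smooth path $g:[0,\infty)\to G$ with $g(0)=1$.
\end{theorem}

\begin{proof}
Using (S1), define $\nu=\nu(g,t)\in\fg$ by $\nu\Phi=-C_0P(gu(t)-\Phi)$, and solve $g'=(\mu_*+\nu)g$, $g(0)=1$. By Lemma~\ref{tech}, $w=gu-\Phi$ is a smooth curve of Schwartz functions. It satisfies
\[
w_t=Lw-C_0Pw+\nu w+Zw,\qquad Z=\int_0^1\big(f'(\Phi+\theta w)-f'(\Phi)\big)d\theta,
\]
with $|\nu|+\|Z\|\le C\|w\|$. We have $QP=P$ and $\ip{\nu w}{Qw}=\frac12\ip{[K,\nu]w}w$. Thus \eqref{lyapineq} and \eqref{holder} yield
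\[
\frac12\frac d{dt}\ip{Qw}w\le\big(-c+C\|w\|+C\|w\|^{2/(d+2)}\big)\|w\|_1^2 .
\]
If $\|w(0)\|$ is small, then $w$ and $\nu$ decay exponentially. In particular $g$ is defined for all $t\ge0$.
\end{proof}

\section{The nonlocal problem in the entire space}\label{s3}

The \emph{basin} of a wave is the set of $u_0\in\bu+\cE$ for which the solution of \eqref{pde} satisfies
\[
\liminf_{t\to\infty}\ \inf_{g\in G}\|gu(t)-\Phi\|=0 .
\]
By Theorem~\ref{stab}, the basin of a spectrally stable wave contains all data in $\bu+\cE$ that are close to it in $L^2$.

\begin{theorem}\label{whole}
Let $u_0$ belong to the basin of a spectrally stable wave $(\Phi,\mu_*)$. Then \eqref{frozen} has a global smooth solution $(v,\mu)$, with $v(t)$ in the group orbit of $u(t)$, and the following hold.
\begin{itemize}
\item[(i)] $\|Sv(t)\|\ge c|S|$ for all $S\in\fg$ and $t\ge0$.
\item[(ii)] For some $g_\infty\in G$, the families $v-g_\infty\Phi$, $v_t$ and $v_{tt}$ belong to $\cD$, and $\mu-g_\infty\mu_*g_\infty^{-1}$ and $\mu'$ decay exponentially.
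\end{itemize}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{stab} from a time $t_0$ at which an element of the orbit of $u(t_0)$ is close to $\Phi$, and we extend the resulting path smoothly to $[0,t_0]$. This gives a path $g$ such that $y=gu$ tends to $\Phi$ in $L^2$ and $\tilde\mu=g'g^{-1}$ tends to $\mu_*$, both exponentially. By Lemma~\ref{tech}, $y-\Phi\in\cD$. Since $y_t=A\Delta y+\tilde\mu y+f(y)$, also $y_t\in\cD$.

Suppose that $Sy(t_1)=0$ for some $S\ne0$. Then $u(t_1)$ is fixed by a one parameter subgroup of $G$, and by uniqueness so is $u(t)$ for $t\ge t_1$. Hence $S(t)y(t)=0$ for some $S(t)\in\fg$ of norm one. Letting $t\to\infty$ contradicts (S1). By continuity and (S1) again, $\|Sy(t)\|\ge c|S|$ for all $t\ge0$.

There is therefore a unique $\xi(t)\in\fg$ such that $y_t+\xi y$ is orthogonal to $\fg y$. It is smooth and decays exponentially. The solution of $g_1'=g_1\xi$, $g_1(0)=g(0)^{-1}$, converges exponentially to some $g_\infty\in G$. Set
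\[
v=g_1y,\qquad \mu=g_1(\tilde\mu+\xi)g_1^{-1}.
\]
Then $v_t=g_1(y_t+\xi y)$ is orthogonal to $g_1\fg y=\fg v$, and $(v,\mu)$ solves \eqref{frozen}. As $g_1$ stays in a compact set, (i) holds and $v_t\in\cD$. Integration in time gives $v-g_\infty\Phi\in\cD$, and the formula for $\mu$ gives its convergence. Differentiating the identities $\ip{\mu v}{Sv}=-\ip{A\Delta v+f(v)}{Sv}$ and using (i), we see that $\mu'$ decays exponentially. Differentiating the equation then shows that $v_{tt}\in\cD$.
\end{proof}

In Sections~\ref{s4} and \ref{s5} we fix $u_0$ and $(v,\mu)$ as in this theorem. We rename the limit, so that $(v,\mu)\to(\Phi,\mu_*)$. We also fix a basis $\{S_j\}$ of $\fg$ for which the functions $S_j\Phi$ are orthonormal.

\section{The nonlocal problem in a bounded domain}\label{s4}

We first describe the scheme. We then carry the Lyapunov functional over to the discrete spaces, and use it to prove a stability estimate for linear recursions.

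\subsection{The scheme}

Fix an integer $s\ge2$ and a number $\Lambda\ge1$, and let $B_R$ be the ball of radius $R$ centered at the origin. A \emph{discretization} consists of numbers $R\ge2$, $\delta\ge0$, $\tau>0$ and of the following objects:
\begin{itemize}
\item a closed subspace $V$ of $H^1(\bR^d;\bR^m)$ whose elements vanish outside $B_{\Lambda R}$;
\item a function $\bu_V\in\bu+H^1$ that equals $\bu$ outside $B_{\Lambda R}$;
\item a linear map $I:C_c^\infty(B_R;\bR^m)\to V$.
\end{itemize}
We require that
\begin{equation}\label{approx}
\|Iw-w\|_*\le\delta\|\rho w\|_s,\qquad\|\bu_V-\bu\|_*\le\delta .
\end{equation}
There are two main cases, both on a domain $\Omega$ with $B_R\subset\Omega\subset B_{\Lambda R}$. Pure truncation is the case $V=H^1_0(\Omega)$, $\bu_V=\bu$, $\delta=0$. For continuous finite elements of degree $k$ on a shape regular simplicial mesh of size $h\le1$, we let $I$ be Lagrange interpolation and $\bu_V$ the interpolant of $\bu$. Since $\rho$ is comparable to a constant on each element, the local interpolation estimates \cite{Ci} give \eqref{approx} with $\delta=Ch^k$ for $s>\max\{k,d/2\}$.

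To define the absorbing layer, fix $\sigma_0\ge0$ such that
\begin{equation}\label{sigma0}
f'(u_\iota)y\cdot y<\sigma_0|y|^2\qquad\text{for all }y\ne0\text{ and all rest states.}
\end{equation}
Fix a smooth function $\zeta_0$ that equals $0$ on $[0,1/2]$ and $\sqrt{\sigma_0}$ on $[3/4,\infty)$. We put $\zeta(x)=\zeta_0(|x|/R)$ and $\sigma=\zeta^2$. If \eqref{sigma0} holds with $\sigma_0=0$, we may take $\sigma\equiv0$.

Write $t_n=n\tau$ and $\dd w^n=(w^n-w^{n-1})/\tau$. Given $v^n$, the scheme determines $v^{n+1}\in\bu_V+V$ and $\mu^n\in\fg$ by
\begin{equation}\label{scheme}
\left\{\begin{aligned}
&\ip{\dd v^{n+1}}\phi+a(v^{n+1},\phi)=\ip{\mu^nv^n+f(v^n)-\sigma(v^n-\bu)}\phi&&\forall\phi\in V,\\
&\ip{\dd v^{n+1}}{Sv^n}=0&&\forall S\in\fg .
\end{aligned}\right.
\end{equation}
It starts from the elliptic projection $v^0\in\bu_V+V$ of $u_0$, given by
\begin{equation}\label{init}
a(v^0-u_0,\phi)+\ip{v^0-u_0}\phi=0\qquad\forall\phi\in V .
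\end{equation}
Each step of \eqref{scheme} is a linear problem; a similar time stepping is used with the fixed phase condition in \cite{LT}. By the Lax--Milgram lemma on $V\cap(\fg v^n)^\perp$, the step has a unique solution if the functionals $\ip{S_jv^n}\cdot$ are linearly independent on $V$.

By Theorem~\ref{whole} there are $\kappa,\omega>0$ such that $e^{3\kappa\rho}(\Phi-\bu)\in H^{s+1}$ and
\begin{equation}\label{decay}
\|e^{3\kappa\rho}(v-\Phi)\|_{s+1}+\|e^{3\kappa\rho}v_t\|_{s+1}+\|e^{3\kappa\rho}v_{tt}\|_{s+1}+|\mu-\mu_*|+|\mu'|\le Ce^{-\omega t}.
\end{equation}
We set
\[
\eps_0=\delta+e^{-\kappa R},\qquad\eps=\eps_0+\tau .
\]
From now on, constants may depend on the equation and on $u_0$, $s$, $\Lambda$, $\zeta_0$. They do not depend on the discretization or on the time index. A statement holds for \emph{fine} discretizations if it holds whenever $R^4\eps$ is small enough, which forces $R$ to be large. We write $o(1)$ for a quantity that tends to zero with $R^4\eps$, uniformly in the time index.

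Let $\chi$ and $\tilde\chi$ be fixed smooth functions of $|x|/R$ such that $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $B_{3R/4}$, and $\chi$ has compact support in $B_R$. By \eqref{approx}, $Jw=I(\chi w)$ extends to a bounded map $J:H^s\to V$, and
\begin{equation}\label{J}
\|Jw-\chi w\|_*\le CR\delta\|w\|_s,\qquad\|Jw-w\|_*+\|\sigma w\|\le C\eps_0\|e^{2\kappa\rho}w\|_s .
\end{equation}
Finally, the condition on the supports gives
\begin{equation}\label{support}
\|S_jw\|\le CR\|w\|_1,\qquad\|S_jw\|_{-1}\le CR\|w\|\qquad(w\in V).
\end{equation}

\subsection{The Lyapunov functional in the discrete spaces}

For $T\in\fg$ and a matrix function $M$ with $|M|\le\sup|f'|$, define
\[
\ell_{M,T}(w,\phi)=-a(w,\phi)+\ip{(T+M-\sigma)w}\phi,\qquad\ell=\ell_{f'(\Phi),\mu_*}.
\]
Let $K$ be the operator of Proposition~\ref{lyap}, and put $K_R=\chi K\chi$.

\begin{lemma}\label{local}
For large $R$ we have $1+K_R\ge c$, and every $w\in H^1$ with compact support satisfies
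\[
\ell(w,(1+K_R)w)\le-c\|w\|_1^2+C\|Pw\|^2 .
\]
\end{lemma}

\begin{proof}
The first claim follows from $1+K_R=\chi Q\chi+\tilde\chi^2$. For the second we may assume that $w\in C_c^\infty$. Since $\chi$ and $\tilde\chi$ are radial, their commutators with $L$ are first order operators with coefficients $O(1/R)$. Hence
\[
\ell(w,(1+K_R)w)\le\ip{(L-\sigma)\chi w}{Q\chi w}+\ip{(L-\sigma)\tilde\chi w}{\tilde\chi w}+\frac CR\|w\|_1^2 .
\]
On the support of $\tilde\chi$ we have $\sigma=\sigma_0$, and $\Phi$ is close to a rest state. By \eqref{sigma0}, the second term is at most $-c\|\tilde\chi w\|_1^2$. For $y=\chi w$, \eqref{smoothing} gives
\[
\ip{\sigma y}{Qy}=\ip{\zeta y}{Q\zeta y}+\ip{\zeta y}{[\zeta,K]y}\ge-\frac CR\|y\|^2 .
\]
We bound $\ip{Ly}{Qy}$ by \eqref{lyapineq}. The lemma follows, because $\|\chi w\|_1^2+\|\tilde\chi w\|_1^2\ge\|w\|_1^2$ and the norm of $P(1-\chi)$ tends to zero as $R\to\infty$.
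\end{proof}

The function $(1+K_R)w$ is not an admissible test function, since it need not lie in $V$ or respect the phase condition. The next lemma corrects both defects.

\begin{lemma}\label{galerkin}
There is $\eta_1>0$ such that the following holds for fine discretizations. To each family $b=(b_j)$ with $\sum\|\rho(b_j-S_j\Phi)\|\le\eta_1$ we can assign a symmetric operator $Q_b$ on $L^2$ with these properties.
\begin{itemize}
\item[(i)] $Q_bV\subset V$, $Q_bb_j=b_j$, $c\le Q_b\le C$ and $\|Q_bw\|_1\le C\|w\|_1$.
\item[(ii)] $\|(Q_b-Q_{b'})w\|\le C\|w\|\sum\|b_j-b_j'\|_{-1}$.
\item[(iii)] If $\|M-f'(\Phi)\|+|T-\mu_*|\le\eta_1$, then for all $w\in V$
\[
\ell_{M,T}(w,Q_bw)\le-c\|w\|_1^2+C\sum_j\ip w{b_j}^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $J^*:L^2\to H^{-s}$ be the adjoint of $J$. The operator $K_V=JKJ^*$ is symmetric and has range in $V$. From $K_V-K_R=(J-\chi)KJ^*+\chi K(J-\chi)^*$ and \eqref{J} we get
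\begin{equation}\label{KV}
\|(K_V-K_R)w\|_*\le CR^2\delta\|w\| .
\end{equation}
Since $KS_j\Phi=0$, we have $K_Rb_j=\chi K(\chi b_j-S_j\Phi)$. By \eqref{smoothing} and \eqref{KV},
\begin{equation}\label{KVb}
\|K_Vb_j\|_*\le C\eta_1+o(1).
\end{equation}

Put $\psi_j=JS_j\Phi\in V$. The matrix $\ip{\psi_i}{b_j}$ is close to the identity. So the span of the $\psi_j$ has a basis $\psi_j^b$ dual to $b$, with $\|\psi^b_j\|_*\le C$. Define
\[
\Pi_by=y-\sum_j\ip y{b_j}\psi_j^b,\qquad Q_b=1+\Pi_bK_V\Pi_b^* .
\]
Then $Q_bV\subset V$, and $Q_bb_j=b_j$ because $\Pi_b^*b_j=0$. Moreover,
\[
(\Pi_bK_V\Pi_b^*-K_V)w=-\sum_j\ip w{\psi_j^b}K_Vb_j-\sum_j\ip{\Pi_b^*w}{K_Vb_j}\psi_j^b .
\]
By \eqref{KV} and \eqref{KVb}, the operator $E=Q_b-1-K_R$ satisfies
\begin{equation}\label{E}
\|Ew\|_*\le(C\eta_1+o(1))\|w\| .
\end{equation}
This gives the rest of (i).

The operator $K_V$ is uniformly bounded from $L^2$ to $H^1$. The norm of $\Pi_b-\Pi_{b'}$ from $H^1$ to $L^2$ is at most $C\sum\|b_j-b'_j\|_{-1}$. Thus (ii) follows from
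\[
Q_b-Q_{b'}=(\Pi_b-\Pi_{b'})K_V\Pi_b^*+\big((\Pi_b-\Pi_{b'})K_V\Pi_{b'}^*\big)^* .
\]

For (iii) we write
\begin{align*}
\ell_{M,T}(w,Q_bw)={}&\ell(w,(1+K_R)w)+\ip{(M-f'(\Phi))w}{(1+K_R)w}\\
&+\tfrac12\ip{[K_R,T-\mu_*]w}w+\ell_{M,T}(w,Ew).
\end{align*}
By \eqref{holder}, the second term is at most $C\eta_1^{2/(d+2)}\|w\|_1^2$. The third is at most $C\eta_1\|w\|^2$, since $[K,S_j]$ and $[\chi,S_j]$ are uniformly bounded. The fourth is at most $C\|w\|_1\|Ew\|_*$. Finally, $\|Pw\|^2\le2\sum\ip w{b_j}^2+2\eta_1^2\|w\|^2$. For small $\eta_1$, Lemma~\ref{local} and \eqref{E} give (iii).
\end{proof}

\subsection{Stability of linear recursions}

Let $n_0\in\{0,1\}$ and $n_1>n_0$. Suppose that $w^{n_0},\dots,w^{n_1}\in V$ satisfy, for $n_0\le n<n_1$,
\begin{equation}\label{rec}
\left\{\begin{aligned}
&\ip{\dd w^{n+1}}\phi+a(w^{n+1},\phi)=\ip{(T^n+M^n-\sigma)w^n}\phi+r^n(\phi)\qquad\forall\phi\in V^n,\\
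&w^{n+1}\in V^n:=\{\phi\in V:\ip\phi{b_j^n}=0\ \ \forall j\}.
\end{aligned}\right.
\end{equation}
Here $T^n\in\fg$, $|M^n|\le\sup|f'|$, and $r^n$ is a functional on $V^n$, whose norm with respect to $\|\cdot\|_1$ we denote by $|r^n|$.

\begin{proposition}\label{linear}
There are $\gamma\in(0,\omega)$ and $C$ such that the following holds for fine discretizations. Assume \eqref{rec}, together with
\begin{gather}
\|M^n-f'(v(t_n))\|+|T^n-\mu(t_n)|+\sum_j\|\rho(b_j^n-S_jv(t_n))\|\le\frac{\eta_1}2\qquad(n_0\le n<n_1),\label{H1}\\
\tau\sum_{n_0<n<n_1}\sum_j\|\dd(b_j^n-S_jv(t_n))\|_{-1}^2\le1 .\label{H2}
\end{gather}
Then, for $n_0<n\le n_1$,
\[
[w]_n:=\Big(\|w^n\|^2+\tau\sum_{l=n_0+1}^ne^{-2\gamma(t_n-t_l)}\|w^l\|_1^2\Big)^{1/2}\le Ce^{-\gamma t_n}\|w^{n_0}\|+C\max_{l<n}|r^l| .
\]
\end{proposition}

\begin{proof}
By \eqref{decay} and \eqref{H1}, there is a fixed time $t_*$ such that Lemma~\ref{galerkin} applies to $b^n$, $M^n$, $T^n$ when $t_n\ge t_*$. For these $n$ put $Q_n=Q_{b^n}$. For the earlier ones, and for $n=n_0-1$, put $Q_n=1$. Let $|w|_n^2=\ip{Q_nw}w$ and $y=w^{n+1}-w^n$.

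The function $\phi=Q_nw^{n+1}$ belongs to $V^n$. Using it in \eqref{rec} gives
\[
\frac{|w^{n+1}|_n^2-|w^n|_n^2+|y|_n^2}{2\tau}=\ell_{M^n,T^n}(w^{n+1},\phi)-\ip{(T^n+M^n-\sigma)y}\phi+r^n(\phi).
\]
If $t_n\ge t_*$, the first term on the right is at most $-c\|w^{n+1}\|_1^2$. If $t_n<t_*$, it is at most $-c\|w^{n+1}\|_1^2+C\|w^{n+1}\|^2$, because $T^n$ is skew symmetric. By \eqref{support}, the second term is at most
\[
CR\|y\|\|w^{n+1}\|_1\le\frac{|y|_n^2}{2\tau}+C\tau R^2\|w^{n+1}\|_1^2,
\]
and $\tau R^2=o(1)$. For a small fixed $\gamma\in(0,\omega)$ we obtain
\[
\big(e^{4\gamma\tau}-C\tau\mathbf 1_{\{t_n<t_*\}}\big)|w^{n+1}|_n^2+c\tau\|w^{n+1}\|_1^2\le|w^n|_n^2+C\tau|r^n|^2 .
\]

It remains to compare consecutive norms. At the first index with $t_n\ge t_*$ we use $|w|_n^2\le C|w|_{n-1}^2$. At later indices Lemma~\ref{galerkin}(ii) gives, with $\beta_n=\sum_j\|\dd b_j^n\|_{-1}$,
\[
|w|_n^2\le(1+C\tau\beta_n)|w|_{n-1}^2\le e^{2\gamma\tau+C\tau\beta_n^2}|w|_{n-1}^2 .
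\]
By \eqref{H2} and \eqref{decay}, $\tau\sum\beta_n^2\le C$. Hence $X_n=|w^n|_{n-1}^2$ satisfies
\[
X_{n+1}+c\tau\|w^{n+1}\|_1^2\le e^{-2\gamma\tau+\alpha_n}X_n+C\tau|r^n|^2,
\]
where $\alpha_n\ge0$ and $\sum\alpha_n\le C$. We multiply by $\exp(2\gamma t_{n+1}-\sum_{l\le n}\alpha_l)$ and sum over $n$.
\end{proof}

\section{Convergence to a stationary solution in a bounded domain}\label{s5}

A \emph{stationary solution} is a pair $(\Phi_V,\mu_V)\in(\bu_V+V)\times\fg$ such that
\begin{equation}\label{stationary}
a(\Phi_V,\phi)=\ip{\mu_V\Phi_V+f(\Phi_V)-\sigma(\Phi_V-\bu)}\phi\qquad\forall\phi\in V .
\end{equation}
We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $u_0$ belong to the basin of a spectrally stable localized wave. Let $(v,\mu)$ be the solution of \eqref{frozen} given by Theorem~\ref{whole}, and let $(\Phi,\mu_*)$ be its limit. There are positive constants $R_0,\eta_0,\kappa,\gamma,C$ such that, for every discretization with
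\[
R\ge R_0,\qquad R^4(\delta+\tau)\le\eta_0,
\]
the scheme \eqref{scheme}--\eqref{init} has a unique solution for all $n\ge0$. With $\eps=\delta+\tau+e^{-\kappa R}$, it has the following properties.
\begin{itemize}
\item[(i)] For all $n\ge0$ and $t\ge0$,
\[
\|v^n-v(t_n)\|\le C\eps,\qquad\tau\sum_{t\le t_l\le t+1}\big(\|v^l-v(t_l)\|_1+|\mu^l-\mu(t_l)|\big)\le C\eps .
\]
\item[(ii)] There is a stationary solution $(\Phi_V,\mu_V)$ such that
\[
\|v^n-\Phi_V\|_1+|\mu^n-\mu_V|\le Ce^{-\gamma t_n}\qquad(n\ge0).
\]
\item[(iii)] We have $\|\Phi_V-\Phi\|_1+|\mu_V-\mu_*|\le C\eps$. Moreover, for some $g\in G$,
\[
\|\Phi_V-g\Phi\|_1+|\mu_V-g\mu_*g^{-1}|\le C(\delta+e^{-\kappa R}).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Taking $R_0$ large and $\eta_0$ small makes the discretization as fine as we wish. Put
\[
\tv^n=\bu_V+J(v(t_n)-\bu),\quad e^n=v^n-\tv^n\in V,\quad\nu^n=\mu^n-\mu(t_n),\quad\psi_j^n=JS_jv(t_n).
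\]
From \eqref{decay} and \eqref{J} we get
\begin{equation}\label{cons}
\begin{gathered}
\|\tv^n-v(t_n)\|_*+\|\psi_j^n-S_jv(t_n)\|_*\le C\eps,\\
\|\dd\tv^{n+1}-v_t(t_n)\|_*+\|\dd(\psi_j^{n+1}-S_jv(t_{n+1}))\|_*\le C\eps e^{-\omega t_n}.
\end{gathered}
\end{equation}
C\'ea's lemma applied to \eqref{init} gives $\|e^0\|_1\le C\eps$.

Let $\eta\in(0,1)$ be a small constant. We prove by induction on $N$ that the first $N$ steps of the scheme are uniquely solvable and that
\begin{equation}\label{ind}
R^4\|e^n\|+R^2\|e^n\|_1\le\eta\ \ (n\le N),\qquad|\nu^n|\le\eta\ \ (n<N),\qquad R^2\tau\sum_{n=1}^N\|\dd e^n\|^2\le\eta .
\end{equation}
This holds for $N=0$. Assume it for some $N$. We have $\rho\le CR$ on $B_{\Lambda R}$, and $v^n=\bu$ outside this ball. Thus \eqref{decay}, \eqref{support} and \eqref{cons} give
\begin{equation}\label{close}
\|\rho S_j(v^n-v(t_n))\|\le CR^2\|e^n\|_1+CR\eps\le C\eta+o(1)\qquad(n\le N).
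\end{equation}
By Theorem~\ref{whole}(i), the matrices $\ip{S_iv^n}{\psi_j^n}$ and $\ip{\psi_i^n}{\psi_j^n}$ have uniformly bounded inverses for $n\le N$, provided $\eta$ is small. In particular $v^{N+1}$ and $\mu^N$ are uniquely defined.

\medskip
\emph{Step 1: the time derivative.} Let $z^n=\dd v^n$. By \eqref{init}, $|a(v^0,\phi)|\le C\|\phi\|$ for $\phi\in V$. We take $n=0$ and $\phi=z^1$ in \eqref{scheme}. The term with $\mu^0$ vanishes by the phase condition, and we get $\|z^1\|^2+\tau\|z^1\|_1^2\le C$.

For $1\le n\le N$, subtracting consecutive equations gives
\[
\ip{\dd z^{n+1}}\phi+a(z^{n+1},\phi)=\ip{(\mu^{n-1}+\hat M^n-\sigma)z^n}\phi+\ip{(\dd\mu^n)v^n}\phi,
\]
where $\hat M^n=\int_0^1f'(v^{n-1}+\theta\tau z^n)d\theta$. The last term vanishes if $\phi\perp\fg v^n$, and $z^{n+1}\perp\fg v^n$. This is \eqref{rec} with $n_0=1$, $b_j^n=S_jv^n$ and $r^n=0$. For small $\eta$, condition \eqref{H1} follows from \eqref{ind} and \eqref{close}. Condition \eqref{H2} follows from \eqref{ind} and the bound
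\[
\|\dd S_j(v^n-v(t_n))\|_{-1}\le CR\|\dd e^n\|+C\eps e^{-\omega t_n}.
\]
Proposition~\ref{linear} now yields
\begin{equation}\label{z}
\|z^n\|\le Ce^{-\gamma t_n}\quad(1\le n\le N+1),\qquad\tau\sum_{n=1}^{N+1}e^{2\gamma t_n}\|z^n\|_1^2\le C .
\end{equation}
Since $\gamma<\omega$, the same bounds hold for $\dd e^n=z^n-\dd\tv^n$.

\medskip
\emph{Step 2: the error equation and the velocities.} We subtract \eqref{frozen} at time $t_n$ from \eqref{scheme}. With $M^n=\int_0^1f'(\tv^n+\theta e^n)d\theta$ we find, for $n\le N$ and $\phi\in V$,
\begin{equation}\label{err}
\ip{\dd e^{n+1}}\phi+a(e^{n+1},\phi)=\ip{(\mu^n+M^n-\sigma)e^n+\nu^n\tv^n}\phi+r_0^n(\phi).
\end{equation}
Here $|r_0^n(\phi)|\le C\eps\|\phi\|_1$, by \eqref{cons} and \eqref{J}.

The discrete phase condition can be written as
\[
\ip{\dd e^{n+1}}{\psi_j^n}=\ip{\dd e^{n+1}}{\psi_j^n-S_jv^n}-\ip{\dd\tv^{n+1}}{S_j\tv^n}+\ip{S_j\dd\tv^{n+1}}{e^n}.
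\]
Since $\ip{v_t}{S_jv}=0$, the middle term is $O(\eps e^{-\omega t_n})$. Therefore
\begin{equation}\label{phase}
|\ip{\dd e^{n+1}}{\psi_j^n}|\le C(\eps+R\|e^n\|_1)\|\dd e^{n+1}\|+Ce^{-\omega t_n}(\eps+\|e^n\|).
\end{equation}
We take $\phi=\psi_j^n$ in \eqref{err} and use $\mu^ne^n+\nu^n\tv^n=\nu^nv^n+\mu(t_n)e^n$. Moving $\mu(t_n)$ onto $\psi_j^n$ and inverting the matrix $\ip{S_iv^n}{\psi_j^n}$, we obtain
\begin{equation}\label{nu}
|\nu^n|\le C\big(\eps+\|e^n\|+\|e^{n+1}\|_1+R\|e^n\|_1\|\dd e^{n+1}\|\big)\qquad(n\le N).
\end{equation}
By Step 1, $\|e^{n+1}\|_1\le\|e^n\|_1+C\sqrt\tau$. So \eqref{ind} and \eqref{nu} give $|\nu^n|=o(1)$ for all $n\le N$.

\medskip
\emph{Step 3: the error is controlled by the phase.} For $1\le n\le N+1$ put
\[
p_j^n=\ip{e^n}{\psi_j^{n-1}},\qquad\Theta_n=\eps+\max_{1\le l\le n}|p^l|,
\]
and set $\Theta_0=\eps$. Let $\pi^n$ be the $L^2$ projection of $e^n$ onto the span of the $\psi_j^{n-1}$, and let $\pi^0=0$. Then $\|\pi^n\|_*\le C\Theta_n$.

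Let $\phi\in V$ be orthogonal to all the $\psi_j^n$. Then $\ip{\pi^{n+1}}\phi=0$ and, for $n\ge1$, $\ip{\psi_j^{n-1}}\phi=-\tau\ip{\dd\psi_j^n}\phi$. Hence $|\ip{\dd\pi^{n+1}}\phi|\le C\Theta_n\|\phi\|$. Also $|\ip{\nu^n\tv^n}\phi|\le C\eps\|\phi\|$, because $\|S_j\tv^n-\psi_j^n\|\le C\eps$.

It follows from \eqref{err} that $w^n=e^n-\pi^n$ satisfies \eqref{rec} with $n_0=0$, $b_j^n=\psi_j^n$, $T^n=\mu^n$ and $|r^n|\le C\Theta_{n+1}$. Conditions \eqref{H1} and \eqref{H2} hold by \eqref{cons}, \eqref{ind} and Step 2. Proposition~\ref{linear} gives
\begin{equation}\label{e}
[e]_n\le C\Theta_n\qquad(n\le N+1).
\end{equation}

\medskip
\emph{Step 4: the phase.} Let $\Theta=\Theta_{N+1}$. By Step 1, $\|e^{N+1}\|\le\|e^N\|+C\tau$, so \eqref{ind} implies $R^3\Theta=o(1)$. By \eqref{e}, the sum of $\tau\|e^n\|_1^2$ over any time interval of length one is at most $C\Theta^2$. Hence
\begin{equation}\label{sum1}
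\tau\sum_{n=0}^{N+1}e^{-\gamma t_n/2}\|e^n\|_1^2\le C\Theta^2 .
\end{equation}
Taking $\phi=\dd e^{n+1}$ in \eqref{err} and using \eqref{nu} and Step 1, we get
\[
\|\dd e^{n+1}\|^2\le C\big(\eps+\|e^{n+1}\|_1+R\|e^n\|_1\big)\|\dd e^{n+1}\|_1 .
\]
The Cauchy--Schwarz inequality, \eqref{sum1} and Step 1 then give
\begin{equation}\label{sum2}
\tau\sum_{n=0}^Ne^{\gamma t_n/2}\|\dd e^{n+1}\|^2\le CR\Theta .
\end{equation}
Combining \eqref{sum1} and \eqref{sum2},
\begin{equation}\label{area}
\tau\sum_{n=0}^NR\|e^n\|_1\|\dd e^{n+1}\|\le C(R^3\Theta)^{1/2}\Theta=o(1)\Theta .
\end{equation}

Now $|p^1|\le C(\|e^0\|+\tau)\le C\eps$, and for $1\le n\le N$
\[
p_j^{n+1}-p_j^n=\tau\ip{\dd e^{n+1}}{\psi_j^n}+\tau\ip{e^n}{\dd\psi_j^n},\qquad\|\dd\psi_j^n\|\le Ce^{-\omega t_n}.
\]
We sum these identities and use \eqref{phase}, Step 1, \eqref{e} and \eqref{area}. The result is
\[
\Theta_{n+1}\le C\eps+o(1)\Theta+C\tau\sum_{l=0}^ne^{-\omega t_l}\Theta_l\qquad(n\le N).
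\]
Since $\tau\sum e^{-\omega t_l}\le C$, the discrete Gronwall lemma gives $\Theta\le C\eps+o(1)\Theta$. Thus $\Theta\le C\eps$, with $C$ independent of $N$.

\medskip
\emph{Step 5: end of the induction.} We now have $R^4\|e^{N+1}\|\le CR^4\eps$. By \eqref{sum2}, $R^2\tau\sum_{n=1}^{N+1}\|\dd e^n\|^2\le CR^3\eps$. By \eqref{e} and $\|e^0\|_1\le C\eps$, there is $l\le N+1$ with $t_{N+1}-t_l\le2$ and $\|e^l\|_1\le C\eps$. Then
\[
\|e^{N+1}\|_1^2\le\|e^l\|_1^2+2\tau\sum_{n=l+1}^{N+1}\|e^n\|_1\|\dd e^n\|_1\le C\eps,
\]
so that $R^2\|e^{N+1}\|_1\le C(R^4\eps)^{1/2}$. All these bounds are $o(1)$. Together with Step 2 they prove \eqref{ind} for $N+1$.

The estimates of Steps 1--4 therefore hold for all $N$. Statement (i) follows from \eqref{cons}, \eqref{nu}, \eqref{e} and \eqref{area}.

\medskip
\emph{Step 6: the limit.} By \eqref{z}, $\tau\sum_{l>n}\|z^l\|_1\le Ce^{-\gamma t_n}$. So $v^n$ converges at this rate to some $\Phi_V\in\bu_V+V$. Letting $n\to\infty$ in (i) gives $\|\Phi_V-\Phi\|_1\le C\eps$.

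Take $\phi=\psi_j=JS_j\Phi$ in \eqref{scheme}. Since $\mu^n$ and $\|\psi_j\|_*$ are bounded,
\[
\ip{\mu^n\Phi_V}{\psi_j}=a(\Phi_V,\psi_j)-\ip{f(\Phi_V)-\sigma(\Phi_V-\bu)}{\psi_j}+O(e^{-\gamma t_n}).
\]
The matrix $\ip{S_i\Phi_V}{\psi_j}$ is close to the identity. Hence $\mu^n$ converges at the same rate to some $\mu_V$, and $|\mu_V-\mu_*|\le C\eps$ by (i). Passing to the limit in \eqref{scheme} gives \eqref{stationary}. This proves (ii) and the first part of (iii).

\medskip
\emph{Step 7: removing $\tau$.} By (S1), $\|g\Phi-\Phi\|\ge c\,{\rm dist}(g,1)$ on a fixed compact neighborhood of $1$ in $G$. The minimum of $\|\Phi_V-g\Phi\|$ on this neighborhood is therefore attained at an interior point $g$, with ${\rm dist}(g,1)\le C\eps$. Put
\[
\Psi=g\Phi,\quad b_j=S_j\Psi,\quad\nu=\mu_V-g\mu_*g^{-1},\quad e=\Phi_V-\bu_V-J(\Psi-\bu)\in V .
\]
By minimality $\Phi_V-\Psi\perp b_j$, so $|\ip e{b_j}|\le C\eps_0$. Subtracting the equation of $\Psi$ from \eqref{stationary} gives
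\[
|\ell_{M,\mu_V}(e,\phi)+\ip{\nu\Psi}\phi|\le C\eps_0\|\phi\|_1\qquad\forall\phi\in V,
\]
where $M=\int_0^1f'(\Phi_V-\theta e)d\theta$ satisfies $\|M-f'(\Phi)\|=o(1)$. The choice $\phi=\psi_j$ shows that $|\nu|\le C(\|e\|_1+\eps_0)$. For $\phi=Q_be$ we have $\ip{\nu\Psi}\phi=\ip{\nu\Psi}e$, and Lemma~\ref{galerkin} yields
\[
\|e\|_1^2\le C\eps_0\big(\eps_0+|\nu|+\|e\|_1\big).
\]
Thus $\|e\|_1+|\nu|\le C\eps_0$, which completes the proof of (iii).
\end{proof}

Letting $\tau\to0$ gives the result for the truncated equation in continuous time,
\begin{equation}\label{semi}
\left\{\begin{aligned}
&\ip{y_t}\phi+a(y,\phi)=\ip{\xi y+f(y)-\sigma(y-\bu)}\phi\qquad\forall\phi\in V,\\
&\ip{y_t}{Sy}=0\quad\forall S\in\fg,\qquad y(0)=v^0 .
\end{aligned}\right.
\end{equation}

\begin{corollary}\label{cont}
In the setting of Theorem~\ref{main}, let $R\ge R_0$ and $R^4\delta<\eta_0$. Then \eqref{semi} has a unique solution with $y-\bu_V\in H^1_{\rm loc}([0,\infty);V)$ and $\xi\in L^\infty_{\rm loc}([0,\infty);\fg)$. There is a stationary solution $(\Phi_V,\mu_V)$ such that, for almost all $t$,
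\begin{gather*}
\|y(t)-\Phi_V\|_1+|\xi(t)-\mu_V|\le Ce^{-\gamma t},\\
\|y(t)-v(t)\|+\|\Phi_V-\Phi\|_1+|\mu_V-\mu_*|\le C(\delta+e^{-\kappa R}).
\end{gather*}
\end{corollary}

\begin{proof}
Fix $V$ and let $\tau\to0$. By \eqref{z}, the piecewise linear interpolants of $v^n-\bu_V$ are bounded in $H^1_{\rm loc}([0,\infty);V)$. Along a subsequence they converge weakly in this space and, by Rellich's theorem, in $L^2$ locally uniformly in time. We may also assume that the step functions with values $\mu^n$ converge weakly$^*$ in $L^\infty$, and that the stationary solutions converge weakly. After moving $\xi$ and $S$ off $y-\bu_V$ by skew symmetry, each product in \eqref{semi} has one strongly convergent factor. So the equations and the estimates pass to the limit.

Let $(\hat y,\hat\xi)$ be another solution. Put $e=\hat y-y$ and $p_j=\ip e{S_jy}$. The two phase conditions give $p_j'=\ip e{S_j(y_t+\hat y_t)}$. Since $\|y-v\|$ is small, the span of the functions $JS_jv(t)$ has a basis $\hat\psi_j(t)$ dual to the $S_jy(t)$, and $\hat\psi_j\in H^1_{\rm loc}([0,\infty);V)$. We test the difference of the equations with $\phi=e-\sum p_j\hat\psi_j$, which is orthogonal to $(\hat\xi-\xi)y$. This gives
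\[
\frac d{dt}\big(\|\phi\|^2+|p|^2\big)\le\alpha(t)\big(\|\phi\|^2+|p|^2\big)
\]
with $\alpha$ locally integrable. Hence $e=0$, and testing with $\hat\psi_j$ gives $\hat\xi=\xi$.
\end{proof}

\begin{remark}
For finite elements, the errors in Theorem~\ref{main} are balanced when $R$ is of order $\log(1/(h^k+\tau))$. With this choice the restriction $R^4(\delta+\tau)\le\eta_0$ holds automatically for small $h$ and $\tau$. No relation between $h$ and $\tau$ is required.
\end{remark}

\section{Examples and open problems}\label{s6}

\begin{example}\label{bistable}
Let $d=m=1$, $A=1$, and let $G$ be the group of translations. Let $f$ be smooth and bistable: $f(0)=f(1)=0$, $f'(0)<0$, $f'(1)<0$, $f<0$ on $(0,\alpha)$ and $f>0$ on $(\alpha,1)$. The increasing front $\Phi$, with speed $c^*$, is spectrally stable; see \cite[Section 5.4]{He} and \cite[Section 5.2]{ALZ}.

Let $u_0\in\bu+\cE$, with $u_-=0$, $u_+=1$ and $0\le u_0\le1$. Fife and McLeod \cite{FM} proved that, for some $x_1$, the function $w=u(\cdot+c^*t+x_1,t)-\Phi$ tends to zero uniformly and exponentially. We use this on $|x|\le t^2$, and the weighted bound of Lemma~\ref{tech} on $|x|>t^2$. It follows that $\|w(t)\|\to0$, so every such $u_0$ lies in the basin. Theorem~\ref{main} and Corollary~\ref{cont} apply with $\sigma\equiv0$. For this version of the method they answer the questions of \cite{ALZ} recalled in the Introduction. For each such datum the computed speed converges, on all fine discretizations, to a value within $C(h^k+e^{-\kappa R})$ of $c^*$.
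\end{example}

\begin{example}
The cubic--quintic Ginzburg--Landau equation
\[
u_t=\alpha_0\Delta u+(\alpha_1+\alpha_2|u|^2+\alpha_3|u|^4)u,\qquad u\in\mathbb C,\quad\real\alpha_0>0>\real\alpha_1,
\]
is a standard test problem for the freezing method. Spinning solitons in dimensions two and three, and spectra of such solitons, are computed in \cite{BO2,BO3}. Here $G=SE(d)$, and \eqref{sigma0} holds with $\sigma_0=0$. After cutting off the nonlinearity, Theorem~\ref{main} applies without an absorbing layer to any such soliton that is spectrally stable.
\end{example}

It is known that separated boundary conditions can create eigenvalues on long intervals \cite{SS}. We show that Dirichlet conditions can create unstable ones for a system of the form \eqref{pde}. Let $f_0$ be as in Example~\ref{bistable}, with $c^*>0$. For $u=(u_1,w)\in\bR\times\bR^3$ consider
\begin{equation}\label{sys}
\partial_tu_1=\partial_x^2u_1+f_0(u_1),\qquad w_t=A_1w_{xx}+B_1w,
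\end{equation}
where
\[
A_1=\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix},\qquad
B_1=\begin{pmatrix}-1&0&0\\\beta&-1&0\\0&-\beta&-1\end{pmatrix},\qquad
\beta=\frac{((c^*)^2+8)^{3/2}}{c^*}.
\]
The symmetric part of $A_1$ is positive definite. The matrix $B_1-rA_1+(1+r)$ is nilpotent for every complex $r$. This is the classical nilpotent pencil that cannot be triangularized; cf.\ \cite{MT}.

\begin{proposition}\label{counter}
The front $(\Phi,0)$ of \eqref{sys} is spectrally stable. Take $V=H_0^1(-R,R)$ and $\sigma\equiv0$, with $R$ large. Then at every stationary solution whose speed $\lambda$ is close enough to $c^*$, the linearization of \eqref{semi} has an eigenvalue with real part larger than $1/2$.
\end{proposition}

\begin{proof}
The only eigenvalue of $B_1-rA_1$ is $-(1+r)$. This gives (S2). It also shows, by Fourier transform, that the second block of $L$ has no eigenvalue in $\real z\ge0$. So the front is spectrally stable.

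With $D=\partial_x^2+\lambda\partial_x-1-z$, the equation $A_1w''+\lambda w'+B_1w=zw$ reads
\begin{equation}\label{eig}
Dw_1+w_2''=0,\qquad Dw_2+\beta w_1+w_3''=0,\qquad Dw_3-\beta w_2=0 .
\end{equation}
Its characteristic polynomial is $(\nu^2+\lambda\nu-1-z)^3$. For $\real z>-1$ the two roots satisfy $\real\nu_-<0<\real\nu_+$. To each root $\nu$ corresponds a three dimensional space of solutions $e^{\nu x}W(x)$, with $W$ a polynomial. Locally we choose bases of these spaces that are analytic in $(z,\lambda)$. Let $\Delta_\pm(z,\lambda)$ be the determinants of the maps $W\mapsto W(0)$.

We look for a solution with $W(0)=0$. Put $\vartheta=-(2\nu+\lambda)\ne0$, so that $D$ acts on $W$ as $\partial_x^2-\vartheta\partial_x$. Equations \eqref{eig} imply $D^2w_2=0$, so $W_2$ is a multiple of $x$. If $W_2=0$, the first and third equations give $W=0$. If $W_2=x$, they give
\[
W_1=\nu^2\Big(\frac{x^2}{2\vartheta}+\frac x{\vartheta^2}\Big)+\frac{2\nu x}\vartheta,\qquad W_3=-\beta\Big(\frac{x^2}{2\vartheta}+\frac x{\vartheta^2}\Big),
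\]
and the second equation reduces to $\vartheta^3=\beta\lambda$. For $\nu=\nu_\pm$ we have $\vartheta=\mp(\lambda^2+4+4z)^{1/2}$. By the choice of $\beta$, the function $(\Delta_-\Delta_+)(\cdot,c^*)$ has an isolated zero at $z=1$, and it does not vanish at $z=0$.

On $(-R,R)$ we use the solutions $e^{\nu_-(x+R)}W(x+R)$ and $e^{\nu_+(x-R)}W(x-R)$. As $R\to\infty$, the determinant of the Dirichlet conditions converges to $\Delta_-\Delta_+$, locally uniformly in $(z,\lambda)$. Let $R$ be large and $\lambda$ close to $c^*$. Then $0$ is not a Dirichlet eigenvalue, so the stationary solution has $w=0$. By Rouch\'e's theorem there is a Dirichlet eigenvalue near $1$. The phase condition is quadratic in $w$, so this is also an eigenvalue of the linearization of \eqref{semi}.
\end{proof}

Several questions remain open. Our proof needs a spectral gap, so it does not cover spiral waves, pulled fronts or viscous shocks. Condition (S1) excludes waves such as axisymmetric travelling spots in $\bR^3$ with $G=SE(3)$, for which the phase condition itself has to be modified. We have not treated Neumann conditions, under which the elements of $\fg$ are no longer skew symmetric. We also do not know whether the restriction on $R^4(\delta+\tau)$ can be removed for a fully implicit scheme.

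\appendix
\section{Technical lemma}

Since the derivatives of $f$ are bounded, the standard theory of semilinear parabolic systems \cite{He} gives a unique global solution of \eqref{pde} for every $u_0\in\bu+L^2$. The time one map sends bounded subsets of $\bu+L^2$ to bounded subsets of $\bu+H^l$, for every $l$. If $u_0-\bu\in\bigcap_lH^l$, then $u-\bu\in C^\infty([0,\infty);H^l)$ for every $l$.

\begin{lemma}\label{tech}
Let $(\Phi,\mu_*)$ be a localized wave and let $u_0\in\bu+\cE$. Then $u(t)-\bu\in\cE$, and it is a smooth curve in the Schwartz class. Let $g$ be a smooth path in $G$ with $\tilde\mu=g'g^{-1}$ bounded, and put $w=gu-\Phi$. Then $\|e^{\kappa\rho}w(t)\|\le Ce^{Ct}$ for some $\kappa>0$. If in addition $\|w(t)\|$ decays exponentially, then $w\in\cD$.
\end{lemma}

\begin{proof}
The weights $q=e^{\kappa\rho}/(1+\theta e^{\kappa\rho})$, $\theta>0$, are bounded and radial. They satisfy $|\partial^\alpha q|\le C_\alpha q$ uniformly in $\theta$. Integrating by parts in $\int q|\partial^\alpha y|^2$ and letting $\theta\to0$, we get
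\begin{equation}\label{interp}
\|e^{\kappa\rho/2}y\|_l^2\le C\|e^{\kappa\rho}y\|\,\|y\|_{2l}.
\end{equation}

The function $w$ solves
\[
w_t=A\Delta w+\tilde\mu w+f(\Phi+w)-f(\Phi)+(\tilde\mu-\mu_*)\Phi .
\]
We multiply by $q^2w$, with $\kappa$ small. The rotational part of $\tilde\mu$ drops out because $q$ is radial, and we obtain $\frac d{dt}\|qw\|^2\le C(\|qw\|^2+1)$. Letting $\theta\to0$ gives $\|e^{\kappa\rho}w\|\le Ce^{Ct}$.

We apply this first with $g\equiv1$, where no unbounded coefficient acts on $w$. Together with \eqref{interp} and the equation, it proves the claims about $u$. These in turn justify the computation for general $g$.

Suppose now that $\|w(t)\|$ decays exponentially. For $t\ge1$, the function $g(t-1)u(t)$ is the image of $\Phi+w(t-1)$ under the time one map, and $g(t)g(t-1)^{-1}$ stays in a compact set. Hence $\|w(t)\|_l$ is bounded for every $l$. By H\"older's inequality,
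\[
\|e^{r\kappa\rho}w\|\le\|w\|^{1-r}\|e^{\kappa\rho}w\|^r,
\]
and the right side decays exponentially if $r>0$ is small. Now \eqref{interp} shows that $w\in\cD$.
\end{proof}

\end{document}
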